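# Hamming balls minimize average distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlswede and Katona asked in 1977 which subsets of the discrete cube of a given size have the least average Hamming distance. We prove that Hamming balls of radius $r$ are the only minimizers of their size whenever $n-2r-1\ge3\sqrt{n+1}$, and, for large $n$, whenever their density is at most $1/32$. We also prove the sharp level‑1 inequality for all densities up to $1/32$. Both statements fail if $1/32$ is replaced by $1/24$. Finally, we prove that subcubes are optimal at density $1/16$, as conjectured by Fang and Huang.

## 1. Results

Let $x$ be uniform on $\{-1,1\}^n$. For a subset $A$ of the cube put
$$p=\mathbb P(A),\qquad c_i=\mathbb E[x_i\mathbf 1_A],\qquad \rho=\rho(A)=\Big(\sum_i c_i^2\Big)^{1/2}.$$
Thus $\rho^2$ is the level‑1 Fourier weight of $\mathbf 1_A$. The mean Hamming distance between two independent uniform points of $A$ is
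$$D(A)=\frac n2-\frac{\rho^2}{2p^2}.$$
The Ahlswede–Katona problem [2] asks for $\beta(n,M)=\min_{|A|=M}D(A)$. Call $A$ *extremal* if it attains this minimum, that is, if it maximizes $\rho$ among sets of its size. For dyadic $p$, let $W(p)$ be the supremum of $\rho^2$ over sets of density $p$ in all dimensions.

Write $\varphi$ and $I$ for the standard normal density and upper tail, and put $U=\varphi\circ I^{-1}$, with $U(0)=0$.

**Previous results.**

* Jaeger, Khelladi and Mollard [8] found $\beta(n,M)$ for $M\le n+1$. This includes the size of a ball of radius one. Mounits [9] proved $\beta(n,2n)\to5/2$.
* Ahlswede and Althöfer [1] found the first-order asymptotics for $M=2^{\lambda n}$, $0<\lambda<1$.
* Subcubes are extremal at density $1/2$ (Althöfer and Sillke [3]), $1/4$ (Fu, Wei and Yeung [7]) and $1/8$ (Fang and Huang [6]). Density $1/16$ is left as a conjecture in [6].
* Yu [10] proved $W(p)=U(p)^2$ for $p\le I(T_0)$, where $T_0$ is an absolute constant. The unoptimized value of $T_0$ in his proof exceeds $10^{19}$.

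To our knowledge, exact optimality of balls was known only for radius at most one.

**Theorem 1.** *Let $r\ge0$ and $M=\sum_{j\le r}\binom nj$. Suppose that either*

*(i) $n-2r-1\ge3\sqrt{n+1}$, or*

*(ii) $M\le2^n/32$ and $n\ge n_0$, where $n_0$ is an absolute constant.*

*Then the extremal sets of size $M$ are exactly the Hamming balls of radius $r$. Hence*
$$\beta(n,M)=\frac n2\left(1-M^{-2}\binom{n-1}{r}^2\right).$$

**Theorem 2.** *In every dimension, a set of density $0<p\le1/32$ satisfies $\rho<U(p)$. Moreover, $W(p)=U(p)^2$ for every such dyadic $p$.*

**Theorem 3.** *A set of density $1/16$ satisfies $\rho\le1/8$, that is, $D(A)\ge(n-4)/2$. Equality holds only for subcubes.*

With [3, 6, 7], this determines $W(2^{-k})$ for every $k$. It equals $k4^{-k}$ for $k\le4$ and $U(2^{-k})^2$ for $k\ge5$.

**Proposition 4.** *Theorems 1(ii) and 2 become false if $1/32$ is replaced by any number greater than $I(\sqrt3)=0.04163\ldots$, in particular by $1/24$.*

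We do not compute $n_0$ or the exact density threshold. The value of $\beta(n,M)$ for general $M$ remains open.

**Method.** In their optimal Gaussian tail bound for Rademacher sums, Bentkus and Dzindzalieta [5] condition on one sign. Where plain induction fails, they eliminate one branch through a moment relation linking the two branches, and apply induction only to the branch farther out in the tail. Lemma 9 is a similar step for sets: we apply induction only to the smaller section of $A$, which stays in the admissible range of densities.

The other ingredient of [5], the Berry–Esseen bound, is too coarse for an exact result. We use a product inequality that is an equality for all balls and subcubes. Its proof combines the Margulis–Russo formula with the quantile parametrization from transport proofs of the Prékopa–Leindler inequality (see [4]).

## 2. A product inequality

Reflect coordinates so that all $c_i\ge0$. An extremal set is then increasing. Otherwise we could move one of its points up in some direction $i$, which increases $c_i$ and fixes the other $c_j$.

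Let $A$ be increasing, with $0<p<1$. It does not depend on coordinates with $c_i=0$, and we omit these from sums and products unless stated otherwise. Put
$$a_i=c_i/\rho,\qquad b_i=a_i^2.$$
Then $\sum b_i=1$, and $c_i\le p$ gives
$$b_i\le p^2/\rho^2. \tag{1}$$

Let $A_i^-\subset A_i^+$ be the sections of $A$ at $x_i=-1$ and $x_i=1$. Their densities are $p-c_i$ and $p+c_i$. Define
$$\Pi_i=A_i^+\setminus A_i^-,\qquad S_i=\sum_{j\ne i}a_jx_j,\qquad s_i=\mathbb E[S_i\mid\Pi_i].$$

We use throughout
$$\ell(z):=\log\cosh z=\sum_{j\ge0}\log(1+z^2/\gamma_j^2),\qquad\gamma_j=(j+\tfrac12)\pi. \tag{2}$$
For $b>0$ and real $s$, put $V_b(u)=(1+1/b)\,\ell(\sqrt b\,u)$ and
$$T(b,s)=\int_{-\infty}^\infty e^{su-V_b(u)}du,\qquad X(b,s)=\int_{-\infty}^0e^{su-V_b(u)}du.$$
These integrals may be infinite.

Let $Q(u)$ be the probability of $A$ under the product measure with $\mathbb Ex_i=\tanh(a_iu_i)$. In particular, $Q(0)=p$.

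**Lemma 5.** *Along any $C^1$ path $u(t)$ with all $u_i'>0$,*
$$\frac d{dt}Q(u(t))\ge\rho\prod_i\Big(u_i'\,e^{s_iu_i-V_{b_i}(u_i)}\Big)^{b_i}.$$

*Proof.* Put $c_{ij}=\mathbb E[x_ix_j\mathbf 1_A]$ for $i\ne j$, and $c_{ii}=0$. For $j\neq i$ we have $\mathbb E[x_j\mid\Pi_i]=c_{ij}/c_i$. The symmetry of $c_{ij}$ therefore gives
$$\sum_ib_i\frac{c_{ij}}{c_i}=\frac1\rho\sum_ia_ic_{ij}=a_js_j. \tag{3}$$

Write $\theta_j=a_ju_j$. Differentiation gives
$$\frac{\partial Q}{\partial u_i}=a_ic_i\,e^{-\ell(\theta_i)-\sum_j\ell(\theta_j)}\;\mathbb E\Big[e^{\sum_{j\ne i}\theta_jx_j}\,\Big|\,\Pi_i\Big].$$
Since $a_ic_i=\rho b_i$, Jensen's inequality yields
$$\frac{dQ}{dt}\ge\rho\sum_ib_i\,u_i'\exp\Big(\sum_j\theta_j\frac{c_{ij}}{c_i}-\ell(\theta_i)-\sum_j\ell(\theta_j)\Big).$$
Apply the arithmetic–geometric mean inequality with weights $b_i$, and use (3). ∎

**Corollary 6.**
$$\frac1\rho\ge\prod_iT(b_i,s_i)^{b_i},\qquad\frac p\rho\ge\prod_iX(b_i,s_i)^{b_i}.$$

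*Proof.* Let $J=[-R,R]$ or $J=[-R,0]$. Let $u_i:[0,1]\to J$ be the quantile function of the density on $J$ proportional to $K_i(u)=e^{s_iu-V_{b_i}(u)}$. Then $u_i'K_i(u_i)=\int_JK_i$.

Along this path $Q$ increases by at most $1$ in the first case and at most $p$ in the second. Integrate Lemma 5 and let $R\to\infty$. ∎

**Lemma 7.** *We have $\log T(b,s)=\sum_{k\ge0}g_k(b)s^{2k}$, where*
$$g_0(b)=\tfrac12\log2\pi-\int_0^\infty e^{-w}\frac{\tanh(bw/2)}{2w}\,dw$$
*and, for $k\ge1$,*
$$g_k(b)=\frac{b^{-k}}k\sum_{j\ge0}(b^{-1}+1+2j)^{-2k}=\frac{b^{k-1}}{(2k)!}\int_0^\infty e^{-w}w^{2k-2}\frac{bw}{\sinh bw}\,dw.$$

*Proof.* With $\kappa=1/b$ and $y=s\sqrt\kappa$, the beta integral gives
$$T(b,s)=\sqrt\kappa\,2^\kappa\,\frac{\Gamma(\frac{\kappa+1+y}2)\,\Gamma(\frac{\kappa+1-y}2)}{\Gamma(\kappa+1)}=T(b,0)\prod_{j\ge0}\Big(1-\frac{y^2}{(\kappa+1+2j)^2}\Big)^{-1}$$
for $|y|<\kappa+1$. For other $y$, both $T$ and the series are infinite. Expanding the logarithm gives the first formula for $g_k$. Writing each negative power as a gamma integral gives the second.

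With $z=\kappa/2$ we have $T(b,0)=\sqrt{2\pi z}\,\Gamma(z+\frac12)/\Gamma(z+1)$. The formula for $g_0$ follows from
$$\log\frac{\sqrt z\,\Gamma(z+\frac12)}{\Gamma(z+1)}=-\int_0^\infty e^{-2zv}\frac{\tanh(v/2)}{2v}\,dv.$$
Both sides vanish at infinity, and their derivatives agree by Gauss's integral for the digamma function. ∎

For $k\ge1$, it follows that $g_k(b)/b^{k-1}$ is positive and decreasing. The bounds $z/\sinh z\ge1-z^2/6$ and $1-z^2\le\operatorname{sech}^2z\le1$ give
$$g_k(b)\ge\frac{b^{k-1}}{2k(2k-1)}-\frac{b^{k+1}}6,\qquad g_0(b)\ge\tfrac12\log2\pi-\frac b4,\qquad -g_0'(b)\ge\frac14-\frac{b^2}8. \tag{4}$$

## 3. Proof of Theorem 1(i)

Let $B=\{\sum x_i\ge n-2r\}$, with density $p$. Put $y=n-1-2r$ and $N=n+1$. Then $\rho_B:=\rho(B)=\sqrt n\,2^{-n}\binom{n-1}r$.

If every coordinate has mean $\tanh\theta$, the probability of $B$ has derivative
$$q(\theta)=\sqrt n\,\rho_B\,e^{y\theta-N\ell(\theta)}. \tag{5}$$
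Thus $q$ is a probability density with mass $p$ on $(-\infty,0)$.

Choose $\omega>0$, constant on each of the two half-lines, so that $\nu=\omega q\,d\theta$ is a probability measure with mean zero. Define
$$f(v)=\mathbb E_\nu\,\ell(\sqrt v\,\theta),\qquad F(v)=\frac{f(v)-f(1)}{v-1},\qquad F(1)=f'(1).$$
Integrating $(\theta q)'$ over each half-line gives $N\,\mathbb E_\nu[\theta\tanh\theta]=1$. Hence $F(1)=1/(2N)$.

**Lemma 8.** *Let $A$ be increasing and extremal, with $|A|=|B|$. Suppose that some $v_*>1$ satisfies $nb_i\le v_*$ for all $i$ and*
$$F(v_*)<\frac1{2(n+v_*)}. \tag{6}$$
*Then $A=B$.*

*Proof.* Put $v_i=nb_i$ for all $n$ coordinates, including those with $c_i=0$. Then $\sum v_i=n$.

Apply Lemma 5 to the path $u_i=\sqrt n\,\theta$, multiply by $\omega$ and integrate. Since $A$ and $B$ have the same density, the left side is at most $\int\omega q=1$. With $\bar s=\sum b_is_i$ we obtain
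$$1\ge\frac\rho{\rho_B}\,\mathbb E_\nu\exp\Big((\sqrt n\,\bar s-y)\theta+N\ell(\theta)-\sum_{i=1}^n(1+b_i)\,\ell(\sqrt{v_i}\,\theta)\Big).$$
Use Jensen's inequality, $\mathbb E_\nu\theta=0$ and $\sum_{i=1}^n(1+b_i)=N$. This gives
$$0\le\log\frac\rho{\rho_B}\le\frac1n\sum_{i=1}^n(n+v_i)(v_i-1)F(v_i). \tag{7}$$

By (2),
$$F(v)=\int_0^1\mathbb E_\nu\sum_j\frac{\theta^2}{\gamma_j^2+(1-\tau+\tau v)\theta^2}\,d\tau.$$
Each integrand $g$ satisfies $gg''=2g'^2$ as a function of $v$. Cauchy–Schwarz gives $FF''\ge2F'^2$, so $1/F$ is concave on $[0,\infty)$.

The concave function $1/F(v)-2(n+v)$ vanishes at $1$ and is positive at $v_*$. It is therefore positive on $(1,v_*]$ and negative on $[0,1)$. Consequently
$$(n+v)(v-1)F(v)<\frac{v-1}2\qquad(0\le v\le v_*,\ v\ne1).$$
Since $\sum(v_i-1)=0$, inequality (7) forces every $v_i=1$.

Now $\mathbb E[\mathbf 1_A\sum x_i]=\sqrt n\,\rho\ge\mathbb E[\mathbf 1_B\sum x_i]$. The sum $\sum x_i$ is strictly larger on $B$ than off $B$, so $A=B$. ∎

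Assume (i), so that $y>0$ and $y^2\ge9N$. Put
$$t_0=y/N,\qquad v_*=t_0^{-2},\qquad d=1-t_0^2\in(0,1).$$
Every point of $B$ has $\frac1n\sum x_i>t_0$, so $\rho_B/p>\sqrt n\,t_0$. By (1), an extremal set has $nb_i\le v_*$. It remains to verify (6).

Restrict $|\theta|\,\nu(d\theta)$ to the positive and negative half-lines. The two restrictions have equal mass. After normalizing them, let $t_+$ and $t_-$ be the respective means of $\tanh|\theta|$. The common mass is then $1/(N(t_++t_-))$.

Integrating $(\theta q)'$ over $(0,\infty)$ shows that $t_+>t_0$. On the negative half-line, $|\theta|$ has density proportional to $ze^{-yz}$ times a decreasing function. Hence $t_-\le2/y$, and
$$\frac{t_-}{t_+}\le\frac{2N}{y^2}\le\frac29. \tag{8}$$

Differentiation shows that $\sinh z+\frac13\sinh^3z\ge z\cosh z$ for $z\ge0$. Equivalently, $z^2(\coth^2z-\frac23)$ is increasing. So for $\sigma\ge1$ and $t=\tanh|\theta|$,
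$$\tanh(\sigma|\theta|)\le\frac{\sigma t}{\sqrt{1+\frac23(\sigma^2-1)t^2}}.$$
The right side is concave in $t$. Insert this bound into
$$f(v_*)-f(1)=\mathbb E_\nu\Big[|\theta|\int_1^{\sqrt{v_*}}\tanh(\sigma|\theta|)\,d\sigma\Big].$$
Apply Jensen's inequality on each half-line and integrate in $\sigma$. With $w_\pm=\frac23(v_*-1)t_\pm^2$, the result is
$$2NF(v_*)\le\sum_\pm\frac{t_\pm}{t_++t_-}\cdot\frac2{1+\sqrt{1+w_\pm}}.$$

We have $w_+\ge2d/3$ and $1-\frac2{1+\sqrt{1+w}}\ge\frac w{4+2w}$. Together with (8), this gives
$$1-2NF(v_*)\ge\frac9{11}\cdot\frac d{6+2d}>\frac d{9+d}\ge\frac d{Nt_0^2+d}=\frac{v_*-1}{n+v_*}.$$
The strict inequality is equivalent to $13d<15$. This proves (6), and hence Theorem 1(i). ∎

## 4. Proof of Theorem 2

Write $p=I(h)$. Since $I(1.86)=0.0314\ldots>1/32$, we have $h\ge1.86$. The ratio $\varphi/I$ is increasing, so
$$U(p)/p\ge\varphi(1.86)/I(1.86)>2.24>\sqrt5. \tag{9}$$

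**Lemma 9 (conditioning).** *Let $A$ be increasing, of density $p$, with $\rho\ge U(p)$. If $\rho(A_i^-)\le U(p-c_i)$, then $s_i\ge0.936\,h$.*

*Proof.* Write $a=a_i$ and $b=b_i$. By (1) and (9), $b\le1/5$. The two sections are linked by
$$\rho(1-b)=\mathbb E[S_i\mathbf 1_A]=c_is_i+\mathbb E[S_i\mathbf 1_{A_i^-}].$$
The last term is at most $\sqrt{1-b}\,\rho(A_i^-)$ by Cauchy–Schwarz. Thus
$$as_i\ge1-b-\sqrt{1-b}\;\frac{U(p-a\rho)}\rho. \tag{10}$$

Put $\psi(z)=U(p-zU(p))/U(p)$ for $0\le z\le p/U(p)$. The last fraction in (10) is at most $\psi(a)$. We have $\psi(0)=1$, $\psi'(0)=-h$ and $\psi''=-1/\psi$. Hence $\psi(z)\le1-hz$, and so $\psi''(z)\le-(1+hz+h^2z^2+h^3z^3)$. Integrating twice,
$$\psi(z)\le P(z):=1-hz-\frac{z^2}2-\frac{hz^3}6-\frac{h^2z^4}{12}-\frac{h^3z^5}{20}.$$

For $b\le1/5$ we have $\sqrt{1-b}\ge1-b/2-b^2/7$ and $a^3\ge\sqrt5\,b^2$. Therefore
$$\frac{s_i}h\ge\sqrt{1-b}\left[1+\frac b6+\Big(\frac h{12}-\frac1{7h}\Big)a^3+\frac{h^2b^2}{20}\right]\ge\sqrt{1-b}\,\Big(1+\frac b6+\frac{b^2}3\Big).$$
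The last expression decreases on $[0,1/5]$ and exceeds $0.936$ at $1/5$. ∎

Let $m_k$ be the moments of the probability density proportional to $e^{-hu-u^2/2}$ on $(0,\infty)$. Its normalizing integral is $I(h)/\varphi(h)$. Integration by parts gives
$$m_1=\varphi(h)/I(h)-h,\qquad m_{k+1}=km_{k-1}-hm_k\quad(k\ge1). \tag{11}$$
Put $L=h/m_1$ and
$$\Omega(b,s)=L\log\frac{X(b,s)\varphi(h)}{I(h)}+\log\big(T(b,s)\varphi(h)\big).$$
By Corollary 6, every increasing set of density $p$ satisfies
$$(L+1)\log\frac{U(p)}\rho\ge\sum_ib_i\,\Omega(b_i,s_i). \tag{12}$$

**Lemma 10.** *If $h\ge1.86$, $0<b\le1/5$ and $s\ge14h/15$, then $\Omega(b,s)\ge b/150$.*

*Proof.* From (2) we have $\ell(z)\le z^2/2-z^4/12+z^6/45$. Jensen's inequality gives
$$\log\frac{X(b,s)\varphi(h)}{I(h)}\ge-(s-h)m_1-\frac b{12}(6m_2-m_4)+b^2\Big(\frac{m_4}{12}-\frac{(1+b)m_6}{45}\Big).$$

Cauchy–Schwarz and (11) give $m_6^2\le m_5m_7\le6m_5^2$. Hence $5m_4=m_6+hm_5\ge(1+h/\sqrt6)m_6$. So $m_6\le3m_4$, and the last term above is nonnegative.

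Also $m_4=(h^2+3)m_2-2hm_1\ge0$. Since $h^2\ge3$, this implies $hm_2\ge m_1$. Thus
$$L(6m_2-m_4)=2h^2-(h^2-3)\frac{hm_2}{m_1}\le h^2+3.$$
We conclude that, for every real $s$,
$$L\log\frac{X(b,s)\varphi(h)}{I(h)}\ge-h(s-h)-\frac{b(h^2+3)}{12}. \tag{13}$$

Next, (4) for $k\le4$, with $b^2/6\le1/150$ in the terms $k=3,4$, gives
$$\log T(b,s)\ge\tfrac12\log2\pi+\frac{s^2}2+\frac{b(s^4-3)}{12}+b^2s^2\Big[\frac{2s^4}{75}-\frac16+bs^2\Big(\frac{s^4}{90}-\frac16\Big)\Big].$$
Our hypotheses imply $s^2\ge3$. The bracket is then at least $\frac{6s^2}{75}-\frac16-\frac{s^2}{75}>0$. Adding (13),
$$\Omega(b,s)\ge\frac{(s-h)^2}2+\frac b{12}(s^4-h^2-6)\ge\frac b{12}\big[30(s-h)^2+s^4-h^2-6\big].$$
The last bracket increases for $s\ge14h/15$. At that endpoint it is at least $0.7588h^4-\frac{13}{15}h^2-6$, which exceeds $0.08$ for $h\ge1.86$. ∎

We now prove Theorem 2 by induction on $n$. The inequality is vacuous for $n\le4$. Suppose it holds in dimension $n-1$ and fails in dimension $n$. Then some increasing extremal set has $\rho\ge U(p)$.

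By (1) and (9), all $b_i\le1/5$. The induction hypothesis applies to each nonempty $A_i^-$, so Lemma 9 gives $s_i>14h/15$. By Lemma 10, the right side of (12) is positive. The left side is not, a contradiction.

For the lower bound on $W(p)$, take $p2^n$ points with the largest values of $\sum x_i$. Then $\rho\ge n^{-1/2}\,\mathbb E[\mathbf 1_A\sum x_i]\to U(p)$ by the central limit theorem. ∎

## 5. Proof of Theorem 1(ii)

Suppose the claim fails along a sequence with $n\to\infty$. We obtain balls $B$ of density $p=I(h)\le1/32$ and increasing extremal sets $A\ne B$ of the same size.

By part (i) and the central limit theorem, we may pass to a subsequence on which $y/\sqrt n$ and $h$ tend to a common limit $h_\infty\in[1.86,3]$. Then $\rho_B/U(p)\to1$. Since $\rho_B\le\rho<U(p)$, also $\sigma:=\rho/U(p)\to1$.

**Step 1: $\max b_i\to0$.** By (1) and (9), eventually all $b_i\le1/5$. Fix $\varepsilon>0$.

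By Theorem 2, inequality (10) holds. Its last fraction equals $\psi(\sigma a)/\sigma\le P(\sigma a)/\sigma=P(a)+o(1)$. The proof of Lemma 9 therefore gives $s_i\ge0.936h-o(1)$, uniformly over $b_i\ge\varepsilon$. Since $0.936>14/15$, Lemma 10 eventually applies to all these coordinates.

For the other coordinates, (4) and (13) give
$$\Omega(b,s)\ge\Big(\frac12-\frac{b^2}6\Big)s^2-hs+\frac{h^2}2-\frac{b(h^2+6)}{12}\ge-Cb$$
for all real $s$. Here $C$ is independent of $n$, because $h$ is bounded. Now (12) yields
$$o(1)\ge\frac1{150}\sum_{b_i\ge\varepsilon}b_i^2-C\varepsilon.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves Step 1.

**Step 2: (6) holds with $v_*=\delta n$, for some fixed $\delta>0$ and all large $n$.** Under $\nu$, the variable $u=\sqrt n\,\theta$ has density proportional, on each half-line, to $\exp(yu/\sqrt n-V_{1/n}(u))$. For $n\ge25$ we have $V_{1/n}(u)\ge25\ell(u/5)\ge5|u|-25\log2$, so dominated convergence applies.

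The limit law has mean zero and density proportional to $e^{h_\infty u-u^2/2}$ on each half-line. Integration by parts gives $\mathbb Eu^{k+1}=h_\infty\mathbb Eu^k+k\mathbb Eu^{k-1}$ for $k\ge1$. Thus $\mathbb Eu^2=1$ and $\mathbb Eu^4=h_\infty^2+3$. It follows that
$$(n+\delta n)F(\delta n)\to\frac{1+\delta}\delta\,\mathbb E\,\ell(\sqrt\delta\,u)=\frac12-\frac{h_\infty^2-3}{12}\,\delta+O(\delta^2).$$
This is less than $1/2$ for small $\delta$, which proves Step 2.

Lemma 8 now gives $A=B$ for large $n$, a contradiction. ∎

## 6. Proof of Theorem 3

Let $A$ be increasing and extremal, of density $1/16$. A subcube has $\rho=1/8$. Hence $\rho(A)\ge1/8$, and all $b_i\le1/4$ by (1). Put
$$\eta=8\log2-\tfrac{16}3=0.211844\ldots,\qquad\lambda=\frac{11}{12\eta}=4.327\ldots,$$
$$\Delta(b,s)=\lambda\log\big(2X(b,s)\big)+\log\big(T(b,s)/8\big).$$

**Claim.** *For all real $s$ and $0<b\le1/4$ we have $\Delta(b,s)\ge0$. The inequality is strict if $b<1/4$.*

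The claim proves the theorem. Indeed, Corollary 6 gives
$$0\ge-(\lambda+1)\log(8\rho)\ge\sum_ib_i\Delta(b_i,s_i).$$
So $\rho=1/8$ and every nonzero $b_i$ equals $1/4$. Four coordinates then have $c_i=p$, and $A$ is a subcube.

To prove the claim, write $v=4b$.

**The integral $X$.** The function $2e^{-3u/2-V_{1/4}(u)}$ is a probability density on $(0,\infty)$. With $\theta=u/2$, the variable $t=\tanh\theta$ has density $4(1-t)^3$. Integration by parts gives
$$\mathbb E\theta=\int_0^1\frac{(1-t)^3}{1+t}dt=\eta,\qquad\alpha:=\mathbb E\ell(\theta)=\int_0^1\frac{t(1-t)^3}{1+t}dt=\tfrac14-\eta=0.038155\ldots,$$
$$\tfrac12\mathbb E\theta^2=\int_0^1\frac{(1-t)^3\operatorname{artanh}t}{1+t}dt=\frac{\pi^2}3-\frac{22}3\log2+\frac{11}6=\alpha+\delta,\qquad\delta=0.001966\ldots$$

By (2), $\ell(\sqrt v\,\theta)/v$ is convex in $v$. It is therefore at most $(1-v)\theta^2/2+v\ell(\theta)$. Hence
$$\mathbb EV_b(u)\le(4+v)\big(\alpha+(1-v)\delta\big)\le\mathbb EV_{1/4}(u)-(1-v)(\alpha-5\delta).$$
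Since $\lambda(\alpha-5\delta)>0.122$, Jensen's inequality gives
$$\lambda\log\big(2X(b,s)\big)\ge\frac{11}4-\frac{11}6s+0.122(1-v). \tag{14}$$

**The range $b\le1/6$.** By (4) and (14), $\Delta(b,s)$ is at least
$$R_b(s)=1.5894-\frac b4+0.122(1-4b)-\frac{11}6s+\Big(\frac12-\frac{b^2}6\Big)s^2+\Big(\frac b{12}-\frac{b^3}6\Big)s^4.$$
This is concave in $b$, so it suffices to check the two endpoints. First,
$$R_0(s)\ge1.71-\tfrac{11}6s+\tfrac12s^2>0.$$
Second, using $s^4\ge5.2s^2-6.76$,
$$R_{1/6}(s)\ge1.588-\tfrac{11}6s+0.495s^2+0.013s^4\ge1.5-\tfrac{11}6s+0.5626s^2>0.$$
Both quadratics have negative discriminant.

**The range $1/6\le b\le1/4$.** Put $z=2s/3$ and $\tau_k=g_k(\frac14)(\frac32)^{2k}$. We have $T(\frac14,\frac32)=8$ and $T(\frac14,0)=3\pi/4$. Lemma 7 gives
$$H:=\sum_{k\ge1}\tau_k=\log\frac{32}{3\pi}=1.22239\ldots,\qquad\sum_{k\ge1}k\tau_k=\sum_{j\ge0}\frac9{(5+2j)^2-9}=\frac{11}8.$$
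Put $G=11/8-H=0.15260\ldots$. The monotonicity of $g_k(b)/b^{k-1}$ and Bernoulli's inequality give
$$\sum_{k\ge1}g_k(b)s^{2k}\ge z^2\sum_{k\ge1}\tau_k(vz^2)^{k-1}\ge(H-G)z^2+Gvz^4.$$
By (4), also $g_0(b)-g_0(\frac14)\ge0.06(1-v)$. With (14), we find that $\Delta(b,s)$ is at least
$$Y_v(z)=(H-G)z^2+Gvz^4+\tfrac{11}4(1-z)-H+0.182(1-v).$$

This is affine in $v\in[2/3,1]$. The function $Y_1$ is convex with $Y_1(1)=Y_1'(1)=0$, so $Y_1\ge0$. Using $z^4\ge2.24z^2-1.2544$,
$$Y_{2/3}(z)\ge1.0697z^2+0.1017z^4-2.75z+1.5882\ge1.297z^2-2.75z+1.46>0.$$
This proves the claim and Theorem 3. ∎

## 7. Proof of Proposition 4

Take balls $B$ with $s=y/\sqrt n\to s_\infty\in(0,\sqrt3)$, and put $b=1/n$. By (5), $1/\rho_B=T(b,s)$ and $p/\rho_B=X(b,s)$.

Lemma 7 and Taylor expansion of $V_b$ give
$$T(b,s)=\frac1{\varphi(s)}\Big(1+\frac{b(s^4-3)}{12}+O(b^2)\Big),\qquad X(b,s)=\frac{I(s)}{\varphi(s)}\Big(1-\frac{b(6m_2-m_4)}{12}+O(b^2)\Big).$$
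Here the moments $m_k$ are taken at $h=s$. By (11), $6m_2-m_4=3-s^2+(s^3-s)m_1$.

Substituting into $U(p)=\varphi(s)+s(p-I(s))+O(b^2)$ gives
$$\rho_B-U(p)=\frac{(3-s^2)\varphi(s)}{12n}+O(n^{-2}).$$
This is positive for large $n$. Hence there are sets $A_*$ with $\rho(A_*)>U(p_*)$ and density $p_*$ arbitrarily close to $I(\sqrt3)$. This proves the assertion about Theorem 2.

Fix such an $A_*$. Balls of growing dimension whose densities tend to $p_*$ have $\rho\to U(p_*)$. Add dummy coordinates to $A_*$ and change $o(2^n)$ points to match their sizes. By Bessel's inequality, the resulting sets have $\rho\to\rho(A_*)>U(p_*)$. So these balls are eventually not extremal. ∎

## References

1. R. Ahlswede and I. Althöfer, The asymptotic behavior of diameters in the average, *J. Combin. Theory Ser. B* 61 (1994).
2. R. Ahlswede and G. O. H. Katona, Contributions to the geometry of Hamming spaces, *Discrete Math.* 17 (1977).
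3. I. Althöfer and T. Sillke, An "average distance" inequality for large subsets of the cube, *J. Combin. Theory Ser. B* 56 (1992).
4. F. Barthe, On a reverse form of the Brascamp–Lieb inequality, *Invent. Math.* 134 (1998).
5. V. Bentkus and D. Dzindzalieta, A tight Gaussian bound for weighted sums of Rademacher random variables, *Bernoulli* 21 (2015), 1231–1237.
6. Y. Fang and H. Huang, Average pairwise Hamming distance of a subset in a hypercube, arXiv:2610.40486.
7. F.-W. Fu, V. K. Wei and R. W. Yeung, On the minimum average distance of binary codes: linear programming approach, *Discrete Appl. Math.* 111 (2001).
8. F. Jaeger, A. Khelladi and M. Mollard, On shortest cocycle covers of graphs, *J. Combin. Theory Ser. B* 39 (1985).
9. B. Mounits, Lower bounds on the minimum average distance of binary codes, *Discrete Math.* 308 (2008), 6241–6253.
10. L. Yu, On average distance, level-1 Fourier weight, and Chang's lemma, arXiv:2504.02593.
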